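\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\adj}{adj}

\title{Worst-case and Typical Efficiency of\\ Strategy-proof and Envy-free House Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random assignment of $n$ objects to $n$ agents with strict preferences. When the agents have distinct top choices, all of them can be satisfied at once. It is known that every strategy-proof and envy-free mechanism nevertheless fails \emph{some} agent at \emph{some} such profile. We ask how many agents, and how many profiles, must be affected.

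First, we prove that every strategy-proof and envy-free mechanism has a profile with distinct top choices at which the expected number of agents who receive their top choice is at most $2+O(n^{-1/3})$. The constant $2$ is optimal, and no further axiom is needed. Second, we show that severe inefficiency can be confined to a vanishing fraction of profiles. We construct an anonymous and neutral mechanism that is exactly strategy-proof and envy-free everywhere, and that gives every agent an expected rank of $O(n^{1-c})$ at almost all profiles, for a constant $c>0$.
\end{abstract}

\section{Introduction}

In the house allocation problem, $n$ agents rank $n$ indivisible objects, and each agent must be given one object without any payments. Lotteries make it possible to treat the agents fairly, but the two standard ways of choosing a lottery have complementary defects. Random Serial Dictatorship is strategy-proof and ex-post efficient, yet it creates envy. The Probabilistic Serial mechanism is envy-free and ordinally efficient, yet it can be manipulated \citep{BM}. In fact, no strategy-proof and envy-free mechanism is ex-post efficient \citep{BM,Nesterov}.

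\citet{SP} showed that the conflict persists even at the easiest profiles. Call a profile \emph{contention-free} if the agents have distinct top choices. Their impossibility theorem states that, for $n\ge3$, no strategy-proof and envy-free mechanism gives every agent her top choice at every contention-free profile. \citet{BE23} obtained the sharp bound for the worst-off agent: at some contention-free profile, some agent receives her top choice with probability at most $2/n$.\footnote{They assume ex-post weak non-wastefulness, which is automatic in the present model.}

Both statements concern one agent at one profile. They leave open whether a mechanism could satisfy all but a few agents at every contention-free profile. The constructions in these papers are far from doing so. The pairwise exchange mechanisms of \citet{SP} and the Random-Dictatorship-cum-Equal-Division (RDcED) mechanism of \citet{BE23} never give an agent any object with probability above $2/n$. Her expected rank is therefore at least $n/4$ at every profile. How much of this loss is forced by the two axioms?

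\subsection{Our Contributions}

In Section~\ref{sec:hardness} we show that the worst case affects almost all agents simultaneously. Every strategy-proof and envy-free mechanism has a contention-free profile at which only $2+O(n^{-1/3})$ agents receive their top choice in expectation (Theorem~\ref{thm:hard}). Equal division satisfies one agent in expectation and RDcED satisfies two, so the bound is asymptotically exact. The error term cannot simply be deleted: for $n=3$ we give a mechanism that guarantees $13/6$.

One might expect a similar bound to hold at \emph{every} contention-free profile, at least for symmetric mechanisms. Section~\ref{sec:gated} shows that this is false. We construct an anonymous, neutral, strategy-proof and envy-free mechanism under which every agent has expected rank $O(n^{1-c})$ at almost all profiles, and also at almost all contention-free profiles (Theorem~\ref{thm:typical}). At these profiles the probability of the top choice exceeds $2/n$ by a polynomial factor.

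\subsection{Other Related Work}

Efficiency, fairness and incentives can be reconciled in an approximate sense in suitable large markets \citep{CK}. Here each object has one copy, and both axioms hold exactly. Recent work quantifies the envy of Random Serial Dictatorship \citep{Connor} and the waste that strategy-proofness forces when agents have outside options \citep{BE26}.

We use several earlier ideas. The description of strategy-proofness by adjacent swaps is due to \citet{Gibbard} and \citet{MS}. Taking mixed differences of a balance condition is familiar from the study of Groves mechanisms \citep{Walker}. Our construction uses a pairwise exchange of \citet{SP} to create slack in the incentive constraints. It also lets the terms of a trade depend on the agents who take no part in it, in the spirit of random sampling auctions \citep{GHW}.

\section{Preliminaries}

\subsection{Model and Notation}

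The sets of agents and objects are $N=O=[n]$, where $n\ge3$. Each agent reports a strict ranking of $O$. A \emph{top set} of a ranking is one of its initial segments. A mechanism $\varphi$ maps each profile of rankings to a doubly stochastic matrix $P$, whose row $P_i$ is the allocation of agent $i$.

For a vector $p$ we write $p(S)=\sum_{a\in S}p(a)$. The unit vector of object $a$ is $e_a$. We abbreviate $S\cup\{a\}$ and $S\setminus\{a\}$ to $S+a$ and $S-a$. All norms are $\ell_1$ norms or the induced operator norms.

For a set function $g$ and distinct $a,b\notin S$, let
\[
\partial_ag(S)=g(S+a)-g(S),\qquad \partial_{ab}g(S)=\partial_ag(S+b)-\partial_ag(S).
\]
The function is \emph{submodular} if $\partial_{ab}g\le0$ everywhere. If $g(\emptyset)=0$, let $p^g(\succ)$ be the unique vector that agrees with $g$ on all top sets of $\succ$. For submodular $g$, it is classical \citep{Edmonds} that
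\begin{equation}\label{eq:greedy}
p^g(\succ)(S)\le g(S)\quad\text{for every ranking $\succ$ and every set $S$.}
\end{equation}

\subsection{Properties of Mechanisms}

\paragraph{Incentives.} A mechanism is \emph{strategy-proof} if no agent $i$ can increase $P_i(S)$ by misreporting, for any top set $S$ of her true ranking.

\paragraph{Fairness.} A mechanism is \emph{envy-free} if $P_i(S)\ge P_j(S)$ at every profile, for all agents $i,j$ and every top set $S$ of agent $i$.

\paragraph{Symmetry.} A mechanism is \emph{anonymous} if it commutes with relabelings of the agents, and \emph{neutral} if it commutes with relabelings of the objects.

\paragraph{Efficiency.} At a given profile, $T$ denotes the expected number of agents who receive their top choice. The \emph{contention-free efficiency} of \citet{SP} requires $T=n$ at every contention-free profile.

\begin{lemma}\label{lem:basic}
Let $\varphi$ be strategy-proof and envy-free.
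\begin{enumerate}
\item[(a)] Fix the reports of all agents but $i$. Every report with top set $S$ gives agent $i$ the same probability $F_i(S)$ of $S$. If her report begins with the set $U$, followed by $b$ and then $a$, swapping $a$ and $b$ changes her allocation by $w^i(U;a,b)(e_a-e_b)$, where $w^i(U;a,b)=-\partial_{ab}F_i(U)\ge0$.
\item[(b)] If all agents in a group have top set $S$, they receive the same probability of $S$. This probability is unchanged if they switch to other reports with top set $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying strategy-proofness in both directions shows that $F_i$ is well defined. The report $\succ$ therefore yields $p^{F_i}(\succ)$, which gives the formula in (a). Nonnegativity is strategy-proofness for the top set $U+a$. The equality in (b) follows from envy-freeness in both directions. For the invariance, change one report at a time and use (a).
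\end{proof}

\section{An Impossibility Result}\label{sec:hardness}

\begin{theorem}\label{thm:hard}
There is an absolute constant $C$ such that, for every $n\ge3$, every strategy-proof and envy-free mechanism has a contention-free profile at which
\[
T\le 2+Cn^{-1/3}.
\]
\end{theorem}

The constant $2$ is optimal. RDcED gives a uniformly random agent her top choice and divides the other objects equally among the other agents. It is strategy-proof and envy-free \citep{BE23}, and it has $T=2$ at every contention-free profile.

For $Z\subseteq O$, let $\succ^Z$ list $Z$ in increasing order and then $O\setminus Z$ in increasing order. An agent who reports $\succ^Z$ is said to \emph{promote} $Z$. For $K\subseteq\{2,\dots,n\}$, let $X^K$ be the profile at which each $j\in K$ promotes $\{j\}$ and all other agents report $\succ^\emptyset$. Let $q^K$ be the common allocation of the agents outside $K$. Finally, put $K_i=\{i+1,\dots,n\}$.

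The profile $X^{K_1}$ is contention-free, and we prove the theorem for one of its relabelings. Averaging $\varphi$ over all relabelings of agents and objects preserves both axioms. It replaces the value of $T$ at $X^{K_1}$ by the average of $T$ over the relabelings of that profile. \emph{In the proof we may therefore assume that $\varphi$ is anonymous and neutral.}

The main task is to bound what agent $i$ gains by promoting her own object. We show that this gain equals the amount of object $1$ she would lose by demoting it. We then show that the gain hardly changes when a few agents do all the promoting. In that situation almost everyone ranks object $1$ first, so she has only about $1/n$ of it to lose.

\subsection{The Effect of a Swap}

A \emph{system} consists of a nonempty set $J\subsetneq N$ and, for each $j\in J$, two reports, the second obtained from the first by raising an object $a_j$ over an adjacent object $b_j$. We require the edges $\{a_j,b_j\}$ to be distinct and to form a forest on $O$. The agents outside $J$, called \emph{followers}, report a common ranking $\succ$.

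Let $\Delta_j$ take the difference of a function between $j$'s second and first reports. Let $w^j$ be the amount exchanged by her swap, as in Lemma~\ref{lem:basic}. The \emph{coefficient} of $j$ is $\alpha_j(\succ)=\big(\prod_{l\in J-j}\Delta_l\big)w^j$, so that
\[
V(\succ):=\Big(\prod_{l\in J}\Delta_l\Big)\sum_{j\in J}P_j=\sum_{j\in J}\alpha_j(\succ)\,(e_{a_j}-e_{b_j}).
\]
The vectors $e_{a_j}-e_{b_j}$ are linearly independent. A pair of objects \emph{crosses} $j$ if the forest contains a path between them that uses $j$'s edge.

\begin{lemma}\label{lem:forest}
In every system the following hold.
\begin{enumerate}
\item[(a)] Swapping adjacent objects $x,y$ in $\succ$ changes $V$ by a multiple of $e_x-e_y$. It leaves $\alpha_l$ unchanged unless $\{x,y\}$ crosses $l$.
\item[(b)] Let $j,l\in J$ be distinct. If one of $j$'s two reports agrees with $\succ$ on every pair that crosses $l$, then $\alpha_l(\succ)=0$.
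\end{enumerate}
\end{lemma}

\begin{proof}
Since columns sum to one, $V$ is $-(n-|J|)$ times the mixed difference of a follower's allocation. By Lemma~\ref{lem:basic}(b), the swap in (a) changes that allocation by a multiple of $e_x-e_y$. If $x$ and $y$ are connected, $e_x-e_y$ is a signed sum of the edge vectors on the path between them. Otherwise it is outside the span of the edge vectors, and $V$ cannot change. This proves (a).

For (b), part (a) lets us assume that $\succ$ is one of $j$'s reports. Both of her reports then share all top sets but one with the followers. By Lemma~\ref{lem:basic}(b), her swap changes their allocation by a multiple of $e_{a_j}-e_{b_j}$, whatever the other agents report. So $V$ is a multiple of this vector, and $\alpha_l=0$.
\end{proof}

Systems arise from the following \emph{expansion}. Suppose that each agent in a set $I$ moves from $\succ^\emptyset$ to a final report by a sequence of adjacent swaps. Telescoping in each report writes the final value of any function $W$ as a sum of terms $\big(\prod_{j\in I'}\Delta_j\big)W$. There is one term for each $I'\subseteq I$ and each choice of one swap for every $j\in I'$. In that term, the agents of $I\setminus I'$ report $\succ^\emptyset$.

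In our expansions the larger endpoints of the edges will be distinct. Such edges always form a forest. Moreover, a pair that crosses an edge with larger endpoint $z$ contains an object that is at least $z$.

\begin{lemma}\label{lem:lower}
For $t<i$, the amount $w^i([t-1];i,t)$ is the same at $X^K$ and at $X^{K\cap K_i}$.
\end{lemma}

\begin{proof}
Expand in the agents of $K-i$, each of whom raises her own object step by step. Every term is the coefficient of $i$ in a system in which agent $1$ is a follower and the edge of each $j\in J$ has larger endpoint $j$. Suppose $J$ contains some $j<i$. Her reports agree with $\succ^\emptyset$ on every pair that contains an object at least $i$, so the term vanishes by Lemma~\ref{lem:forest}(b). The remaining terms form the expansion at $X^{K\cap K_i}$.
\end{proof}

The next lemma describes the dependence on the remaining agents, even when they promote whole blocks of objects. Its proof is in Appendix~\ref{app:structure}.

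\begin{lemma}\label{lem:structure}
There are numbers $w_0,\dots,w_{n-2}\ge0$ and a symmetric polynomial $\sigma$ in $n-1$ variables, affine in each variable and with $\sigma(0)=0$, such that the following holds for every $i\ge2$. If the agents $j\ne i$ promote pairwise disjoint, possibly empty, sets $Z_j\subseteq K_i$, and $U+a+b\subseteq[i]$, then
\[
w^i(U;a,b)=w_{|U|}+\sigma(h),\qquad\text{where } h=(|Z_j|)_{j\ne i}.
\]
\end{lemma}

Let $\sigma_r$ be the value of $\sigma$ at a vector with $r$ ones and all other entries zero. Lemmas~\ref{lem:lower} and~\ref{lem:structure} show that the allocation of $j\in K$ at $X^K$ is
\begin{equation}\label{eq:alloc}
P_j=q^{K-j}+\sum_{t<j}\big(w_{t-1}+\sigma_{|K\cap K_j|}\big)(e_j-e_t).
\end{equation}
Put $W_i=w_0+\dots+w_{i-2}$ and $g_i=W_i+(i-1)\sigma_{n-i}$, with $g_1=0$. Thus $g_i$ is the extra probability of object $i$ that agent $i$ obtains at $X^{K_1}$ by promoting it.

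\subsection{Bounding the Gains}

\begin{lemma}\label{lem:gain}
We have $W_n\le1/n$ and $g_i\le q^{K_i}(1)$ for all $i$. If $i\ge4n^{2/3}$, then $g_i\le 1/n+O(i^{-3/2})$.
\end{lemma}

\begin{proof}
Let $i\ge2$, and let $h$ be a nonnegative integer vector with sum $n-i$ and $s$ nonzero entries. Let the other agents promote disjoint subsets of $K_i$ with these sizes. Suppose agent $i$ starts from $\succ^\emptyset$ and lowers object $1$ to position $i$. By Lemma~\ref{lem:structure}, she loses $W_i+(i-1)\sigma(h)$ of this object. She cannot lose more than she had, which gives $g_i\le q^{K_i}(1)$. Initially $n-s$ agents rank object $1$ first and receive equal amounts of it. Hence
\begin{equation}\label{eq:avail}
0\le W_i+(i-1)\sigma(h)\le\frac1{n-s}.
\end{equation}
The case $i=n$ gives $W_n\le1/n$. Since $s\le n-i$ and $0\le W_i\le 1/n$, we also obtain
\begin{equation}\label{eq:sigma}
|\sigma(h)|\le\frac1{i(i-1)}\qquad\text{whenever }\textstyle\sum_jh_j=n-i\le n-2 .
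\end{equation}

Now let $i\ge4n^{2/3}$ and put $s=\lceil n^2i^{-3/2}\rceil\le n/2$. Start from a vector with $n-i$ ones, and divide these entries into at most $s$ groups of size at most $\lceil(n-i)/s\rceil$. Merge each group into a single entry, by repeatedly replacing two positive entries $(x,y)$ with $(x+y,0)$. Call the result $h$.

With the other entries fixed, $\sigma$ has the form $c_0+c_1(x+y)+c_2xy$, so a merge changes it by $-c_2xy$. For $d=\lceil i/4\rceil$, and with the other entries suppressed,
\[
c_2=\frac{\sigma(d,d)-2\sigma(d,0)+\sigma(0,0)}{d^2}.
\]
Each vector on the right has sum at most $n-i-2+2d\le n-(i+1)/2$. By \eqref{eq:sigma}, $|c_2|=O(i^{-4})$. The products $xy$ over all merges add up to the number of pairs lying in a common group, which is at most $n^2/(2s)$. Therefore $|\sigma_{n-i}-\sigma(h)|=O\big(n^2/(si^4)\big)$, and \eqref{eq:avail} yields
\[
g_i\le\frac1{n-s}+O\Big(\frac{n^2}{si^3}\Big)\le\frac1n+\frac{2s}{n^2}+O(i^{-3/2})=\frac1n+O(i^{-3/2}).\qedhere
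\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
If $j\notin K$, then $q^K(j)$ depends only on $K\cap K_j$. Indeed, an agent $l<j$ has the top sets $[j-1]$ and $[j]$ whether or not she promotes her object, so Lemma~\ref{lem:basic}(b) applies. By \eqref{eq:alloc}, at every profile $X^{K_i}$ with $1\le i<j$, agent $j$ receives object $j$ with the same probability
\[
p_j=q^{K_j}(j)+g_j .
\]
With $p_1=q^{K_1}(1)$, the value of $T$ at $X^{K_1}$ is $\sum_jp_j$.

Consider $X^{K_i}$ and $t\le i$. Each agent $j>i$ has the top set $[t]+j$ and does not envy agent $1$, so $P_j([t])+p_j\ge q^{K_i}([t])$. Adding up the allocations of $[t]$ to all agents gives
\begin{equation}\label{eq:ef}
q^{K_i}([t])\le (t+T)/n .
\end{equation}

For $K\subseteq K_i$ and $t\le i$, equation \eqref{eq:alloc} turns the column sum of object $t$ into
\[
(n-|K|)\,q^K(t)+\sum_{j\in K}\big(q^{K-j}(t)-w_{t-1}-\sigma_{|K\cap K_j|}\big)=1 .
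\]
Set $w_{n-1}=0$. By induction on $|K|$, the difference $q^K(t)-|K|w_{t-1}/(n-1)$ is the same for all $t\le i$. In particular $q^{K_i}(i)\le q^{K_i}(t)+w_{i-1}$. Averaging over $t\le i$ and using \eqref{eq:ef}, we get
\[
q^{K_i}(i)\le\frac1n+\frac{T}{ni}+w_{i-1}.
\]
These bounds sum to at most $1+T(1+\ln n)/n+1/n$.

It remains to sum the gains. For $i<4n^{2/3}$ we use $g_i\le q^{K_i}(1)\le(1+T)/n$. For larger $i$ we use the last bound of Lemma~\ref{lem:gain}. Altogether,
\[
T\le 2+(1+T)\cdot O(n^{-1/3}),
\]
with an absolute implied constant. This proves the theorem for large $n$. The remaining values of $n$ are covered by increasing $C$.
\end{proof}

At the profile just found, the mechanism is barely better than equal division, under which the expected rank is $(n+1)/2$.

\begin{corollary}
Every strategy-proof and envy-free mechanism has a contention-free profile at which the average expected rank of the agents is at least $(n+1)/2-2-Cn^{-1/3}$.
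\end{corollary}

\begin{proof}
Relabel so that the profile is $X^{K_1}$. Agent $i$ gives each object $t\neq i$ a rank of at least $t$. The expected ranks therefore sum to at least $\sum_tt-nT$.
\end{proof}

\begin{remark}
The bound $T\le2$ fails for $n=3$. Start from the pairwise exchange mechanism
\[
P_{i}(o)=\tfrac13+\sum_{j\ne i}\big(v[\mathrm{rank}_i(o)]-v[\mathrm{rank}_j(o)]\big),\qquad v=(\tfrac16,\tfrac16,0),
\]
which is strategy-proof and envy-free \citep{SP}. At a contention-free profile, let each agent point to the agent whose top choice is her second choice. Each agent on the resulting cycle gives up $1/3$ of her second choice for $1/3$ of her top choice.

An agent lies on the cycle exactly when the other two do not point to each other. So the change only raises $F_i(\{a\})$ by $1/3$, for at most one object $a$. This lowers $w^i(\{a\};b,c)$ from $1/3$ to $0$ and lowers no other swap amount. Thus $F_i$ stays submodular, and \eqref{eq:greedy} gives strategy-proofness.

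Up to relabeling there are two contention-free profiles. At $(abc,bca,cab)$, each agent receives $(\frac56,\frac16,0)$ in her own order. At $(abc,bac,cab)$, the allocations of $(a,b,c)$ are $(\frac23,\frac16,\frac16)$, $(0,\frac56,\frac16)$ and $(\frac13,0,\frac23)$. Both assignments are envy-free and have $T\ge13/6$.
\end{remark}

\section{Gated Exchange Mechanisms}\label{sec:gated}

We now show that the conclusion of Theorem~\ref{thm:hard} need not hold at typical profiles.

\begin{theorem}\label{thm:typical}
There is a constant $c>0$ such that the following holds for all sufficiently large $n$, with $R=\lfloor n^c\rfloor$. Some anonymous, neutral, strategy-proof and envy-free mechanism gives every agent, for every $s$, one of her $s$ best objects with probability at least
\[
\Big(1-\frac6R\Big)\left(1-\binom{n-s}{R}\Big/\binom nR\right),
\]
at all but an $e^{-\sqrt n}$ fraction of all profiles, and at all but an $e^{-\sqrt n}$ fraction of the contention-free profiles. At these profiles $T\ge R-6$, and every agent has expected rank at most $1+7n/R$.
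\end{theorem}

In other words, each agent does almost as well as if she could choose from $R$ random objects. Such choices are nearly compatible when preferences are well spread out. The difficulty is to switch them off at other profiles while keeping both axioms and exact feasibility.

We first work on a smaller set $A$ of $k$ objects, with the parameters
\[
\varepsilon=1/R,\qquad m=R^3,\qquad \delta=m^{-5},\qquad k=m^6 .
\]
By taking $c$ small, we can make $n$ exceed any fixed power of $k$. Let $x$ denote a probability distribution over the rankings of $A$, and let $u$ be the uniform distribution.

\begin{definition}[Exchange]
An \emph{exchange} assigns to every $x$ a set function $g_x$ on $A$, with $g_x(\emptyset)=g_x(A)=0$, that has two properties.
\begin{enumerate}
\item \emph{Balance:} $\sum_\succ x_\succ\, p^{g_x}(\succ)=0$.
\item \emph{Invariance:} $g_x(S)$ is unchanged when mass is moved among rankings with top set $S$.
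\end{enumerate}
\end{definition}

Exchanges form a vector space. Call a distribution \emph{regular} if it agrees with $u$ to within $\eta=k^{-300}$ on every event of the following two forms, where $B\subseteq D\subseteq A$:
\begin{itemize}
\item in the ranking restricted to $D$, object $a$ has rank $\ell$;
\item in the ranking restricted to $D$, the set $B$ is a top set, its last object is $a$, and the next object is $b$.
\end{itemize}

Let $f(S)$ be the probability that a uniformly random $R$-subset of $A$ meets $S$, and let $\psi(S)=f(S)-|S|/k$. Then $\psi$ is submodular and $\partial_o\psi\ge-1/k$ for every object $o$. Put $\lambda_s=1/k$ for $s\in\{0,1,k-3,k-2\}$, and $\lambda_s=1/k^2$ otherwise. The following proposition, proved in Appendix~\ref{app:gate}, provides the switch.

\begin{proposition}\label{prop:gate}
There is an exchange $\Gamma_x=\theta(x)\psi+G_x$, where $\theta(x)\in[0,1]$ and $\theta(x)=1$ for regular $x$, such that uniformly in all arguments:
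\begin{enumerate}
\item[(a)] $|\partial_oG_x(S)|=o(\varepsilon/k)$ and $\partial_{oo'}G_x(S)\le o(\varepsilon)\lambda_{|S|}$;
\item[(b)] $|\Gamma_x(S)-\Gamma_{x'}(S)|=o(\varepsilon/k^2)$ whenever $\|x-x'\|\le2/n$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Let $\zeta$ be the function of $|S|$ with $\zeta(\emptyset)=\zeta(A)=0$ and $\partial_{oo'}\zeta(S)=-\lambda_{|S|}$. Its first differences lie in an interval of length $5/k$. The function
\[
\Lambda_x(S)=\zeta(S)-\sum_\succ x_\succ\, p^\zeta(\succ)(S)
\]
is an exchange with $|\partial_o\Lambda_x|\le5/k$ and $\partial_{oo'}\Lambda_x(S)=-\lambda_{|S|}$. It is a pairwise exchange in the sense of \citet{SP}. Define
\[
F_x(S)=|S|/k+\varepsilon\Lambda_x(S)+(1-6\varepsilon)\Gamma_x(S).
\]
For large $n$, Proposition~\ref{prop:gate}(a) gives $\partial_oF_x\ge(\varepsilon-o(\varepsilon))/k>0$ and $\partial_{oo'}F_x\le-\varepsilon/(2k^2)$ for every $x$. If $x$ is regular, then $F_x-(1-6\varepsilon)f$ also has positive first differences, so $F_x\ge(1-6\varepsilon)f$.

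\emph{The mechanism.} For an injection $A\to O$, restrict each ranking $\succ_i$ to the resulting copy of $A$, and let $x$ be the empirical distribution of the $n$ restrictions. Give agent $i$ the probability vector $p^{F_x}(\succ_i)$ on this copy. The assignment $P$ is the average of these matrices over all injections. By balance, each column in the copy sums to $n/k$. An object lies in the copy with probability $k/n$, so $P$ is doubly stochastic. The mechanism is clearly anonymous and neutral.

\emph{The axioms.} It suffices to check the defining inequalities for each injection. Envy-freeness follows from \eqref{eq:greedy}, since all agents face the same submodular function $F_x$. For strategy-proofness, fix the reports of the agents other than $i$. Let $F^i(S)$ be the value of $F_x(S)$ when agent $i$ reports a ranking with top set $S$. This is well defined by invariance, and a report $\succ$ gives her $p^{F^i}(\succ)$. Her report moves $x$ by at most $2/n$. By Proposition~\ref{prop:gate}(b) and the formula for $\Lambda_x$, the function $F^i$ is within $o(\varepsilon/k^2)$ of a single function $F_x$. Hence $F^i$ is submodular, and \eqref{eq:greedy} applies again.

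\emph{Typical profiles.} At a uniformly random profile, the restrictions to a fixed copy of $A$ are independent and uniform. At a uniformly random contention-free profile, conditional on the top choices, the same holds for all but $k$ agents. There are at most $n^k$ injections and $2^{O(k)}$ events in the definition of regularity. By Hoeffding's inequality, $x$ is regular for every injection except with probability $n^k2^{O(k)}e^{-\eta^2n/2}\le e^{-\sqrt n}$.

At such a profile, agent $i$ receives each of her top sets with at least $1-6\varepsilon$ times the probability that a random $R$-subset of $O$ meets it. This is the stated bound. The case $s=1$ gives $T\ge R-6$. The expected rank is at most $1+\sum_{s=1}^{n-1}\big(6/R+(1-s/n)^R\big)\le1+7n/R$.
\end{proof}

\section{Conclusion}

The largest expected number of top choices that a strategy-proof and envy-free mechanism can guarantee at all contention-free profiles tends to $2$. On the other hand, the two axioms allow every agent's expected rank to be a vanishing fraction of $n$ at almost all profiles.

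We have not determined the exact worst-case value for each $n$. Theorem~\ref{thm:typical} is an existence result, with a very small exponent $c$ that we have not optimized. It remains open whether agents can receive their top choices with constant probability at typical profiles.

\begin{thebibliography}{99}
\bibitem[Basteck and Ehlers(2023)]{BE23} C.~Basteck and L.~Ehlers. Strategy-proof and envy-free random assignment. \emph{Journal of Economic Theory} 209:105618, 2023.
\bibitem[Basteck and Ehlers(2026)]{BE26} C.~Basteck and L.~Ehlers. Strategy-proof and minimally wasteful random assignment. arXiv:2608.27261, 2026.
\bibitem[Bogomolnaia and Moulin(2001)]{BM} A.~Bogomolnaia and H.~Moulin. A new solution to the random assignment problem. \emph{Journal of Economic Theory} 100:295--328, 2001.
\bibitem[Che and Kojima(2010)]{CK} Y.-K.~Che and F.~Kojima. Asymptotic equivalence of probabilistic serial and random priority mechanisms. \emph{Econometrica} 78:1625--1672, 2010.
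\bibitem[Connor et~al.(2026)]{Connor} F.~Connor, M.~Dupr\'e la Tour, L.-R.~Langevin, V.~V.~Narayan, N.~Ndiaye, N.~Rahman and A.~Vetta. Random serial dictatorship is $\sqrt2$-envy-free. arXiv:2607.03463, 2026.
\bibitem[Edmonds(1970)]{Edmonds} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, 69--87, 1970.
\bibitem[Gibbard(1977)]{Gibbard} A.~Gibbard. Manipulation of schemes that mix voting with chance. \emph{Econometrica} 45:665--681, 1977.
\bibitem[Goldberg et~al.(2001)]{GHW} A.~V.~Goldberg, J.~D.~Hartline and A.~Wright. Competitive auctions and digital goods. In \emph{Proceedings of SODA}, 2001.
\bibitem[Mennle and Seuken(2021)]{MS} T.~Mennle and S.~Seuken. Partial strategyproofness: Relaxing strategyproofness for the random assignment problem. \emph{Journal of Economic Theory} 191:105144, 2021.
\bibitem[Nesterov(2017)]{Nesterov} A.~S.~Nesterov. Fairness and efficiency in strategy-proof object allocation mechanisms. \emph{Journal of Economic Theory} 170:145--168, 2017.
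\bibitem[Shende and Purohit(2020)]{SP} P.~Shende and M.~Purohit. Strategy-proof and envy-free mechanisms for house allocation. arXiv:2010.16384, 2020. Journal version: \emph{Journal of Economic Theory} 213:105712, 2023.
\bibitem[Walker(1980)]{Walker} M.~Walker. On the nonexistence of a dominant strategy mechanism for making optimal public decisions. \emph{Econometrica} 48:1521--1540, 1980.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:structure}}\label{app:structure}

Since $w^i(U;a,b)$ is symmetric in $a$ and $b$, assume $b<a$. Choose agent $i$'s two reports so that they end with $i+1,\dots,n$. Each other agent $j$ reaches $\succ^{Z_j}$ by raising the objects of $Z_j$ in increasing order. We expand $w^i(U;a,b)$ along these sequences.

At most $n-2$ of the sets $Z_j$ are nonempty, so there is always a follower. Each term is thus the coefficient $\alpha_i(\succ^\emptyset)$ in a system $J=I'+i$. Agent $j\in I'$ has an edge $\{z_j,t_j\}$ with $z_j\in Z_j$, $t_j\notin Z_j$ and $t_j<z_j$. The larger endpoints of the edges are distinct.

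\paragraph{Step 1: the term $I'=\emptyset$.} By Lemma~\ref{lem:forest}(a), this term is the same for all rankings of the followers that put $b$ above $a$. By anonymity and neutrality it depends only on $|U|$. Call it $w_{|U|}$. It is nonnegative by Lemma~\ref{lem:basic}.

\paragraph{Step 2: any other term vanishes unless $t_j=b$ for all $j\in I'$.} A pair that crosses $j\in I'$ contains an object larger than $i$, and agent $i$'s reports agree with $\succ^\emptyset$ on such pairs. Lemma~\ref{lem:forest}(b) gives $\alpha_j=0$, so $V(\succ^\emptyset)=\alpha_i(e_a-e_b)$.

Let $C$ be the component of $b$. It consists of $b$, $a$ and some of the objects $z_j$. Suppose $t_l\ne b$ for some $l\in I'$. The only object of $C$ that agent $l$ may have raised is $z_l$. If $z_l\in C$, then in her reports it is adjacent to $t_l\in C-b$, which lies below $b$. So her reports, like $\succ^\emptyset$, rank $b$ first within $C$.

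By Lemma~\ref{lem:forest}(a), the $b$-coordinate of $V$ is therefore unchanged when the followers switch to one of $l$'s reports. After this switch $V$ is a multiple of $e_{z_l}-e_{t_l}$, by Lemma~\ref{lem:forest}(b). The $b$-coordinate is thus zero, and $\alpha_i(\succ^\emptyset)=0$.

\paragraph{Step 3: a remaining term depends only on $|I'|$.} The forest is now a star with center $b$ on the set $C=\{b,a\}\cup\{z_j:j\in I'\}$. Restricted to $C$, the followers rank $b$, then $a$, then the $z_j$ in increasing order. Agent $i$ swaps the first two objects of this order. Agent $j\in I'$ places $z_j$ second and swaps it with $b$.

We claim that $\alpha_i$ does not depend on where any agent places the objects outside $C$, provided each swapped pair stays adjacent. For the followers' common ranking, this is Lemma~\ref{lem:forest}(a). We may therefore choose their placement freely in the next two arguments.

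\emph{An agent $j\in I'$.} Any two placements are connected by moves that shift one object $y\notin C$, in both of her reports, past a neighboring object or past the pair $\{b,z_j\}$. Let the followers agree on $O-z_j$ with her reports before the move. The move changes each report by one or two adjacent swaps. So the change in $\alpha_i$ is a signed sum of coefficients of $i$ in systems where $j$'s edge is replaced by an edge $\{y,y'\}$.

If $y'\ne z_j$, then $z_j$ is isolated, and one of $j$'s two reports in that system agrees with the followers on $O-z_j$. If $y'=z_j$, then $\{y,z_j\}$ is a separate component, and her reports agree with the followers outside it. In both cases the coefficient is zero by Lemma~\ref{lem:forest}(b).

\emph{Agent $i$.} Her placement matters only through $U$. For $y\notin C\cup U$, the definition of $w^i$ gives
\[
w^i(U;a,b)-w^i(U+y;a,b)=w^i(U;a,y)-w^i(U+b;a,y).
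\]
After taking mixed differences over $I'$, each term on the right is the coefficient of $i$ in a system where her edge $\{a,y\}$ is a separate component. Let the followers order $a$ and $y$ as some $j\in I'$ does. Both terms then vanish by Lemma~\ref{lem:forest}(b). This proves the claim.

Now place the objects outside $C$ last, in a common order. Any two resulting systems with $|I'|=r$ differ only by a relabeling. Their coefficients $\alpha_i$ therefore have a common value $\gamma_r$.

Each object of $Z_j$ passes $b$ exactly once. Hence the expansion equals
\[
w_{|U|}+\sum_{r=1}^{n-2}\gamma_r\sum_{|I'|=r}\ \prod_{j\in I'}|Z_j|,
\]
which has the required form. \qed

\section{Proof of Proposition~\ref{prop:gate}}\label{app:gate}

We split $\psi$ into trades that each involve few rankings. Each trade is balanced by other rare trades, and it is switched on or off according to the rankings that are not involved.

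\subsection{Pieces and Gates}

A \emph{piece} is a pair $\pi=(D,B)$ with $\emptyset\ne B\subsetneq D\subseteq A$. We call $D$ its \emph{ground set}. Its function is $\chi_\pi(S)=\one[S\cap D=B]$. Its \emph{class} $\Omega_\pi$ consists of the rankings whose restriction to $D$ has top set $B$, so $u(\Omega_\pi)=1/\binom{|D|}{|B|}$.

For $\succ\in\Omega_\pi$ we have $p^{\chi_\pi}(\succ)=e_a-e_b$, where $a$ is the last object of $B$ and $b$ is the first object of $D\setminus B$. For other rankings this vector is zero. Let $c_\pi(x)=\sum_\succ x_\succ\, p^{\chi_\pi}(\succ)$, and note that $\|c_\pi\|\le2x(\Omega_\pi)$.

If $\chi_\pi(S)=1$, every ranking with top set $S$ lies in $\Omega_\pi$. Consequently $\sum_\pi\rho_\pi(x)\chi_\pi$ is an exchange whenever $\sum_\pi\rho_\pi c_\pi=0$ and each $\rho_\pi$ is unchanged when mass moves within $\Omega_\pi$.

For a set $\Omega$ of rankings, define
\[
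d_\Omega(x)=\min_{y\text{ regular}}\ \sum_{\succ\notin\Omega}(y_\succ-x_\succ)_+,\qquad
\theta_\Omega(x)=\min\big\{1,\ (2-d_\Omega(x)/\delta)_+\big\},
\]
and put $\theta=\theta_\emptyset$. The \emph{gate} $\theta_\Omega$ depends only on the masses outside $\Omega$, and it equals $1$ at regular distributions. For $\Omega\subseteq\Omega'$,
\begin{equation}\label{eq:gate}
0\le\theta_{\Omega'}-\theta_\Omega\le\max_{y\text{ regular}}y(\Omega'\setminus\Omega)/\delta .
\end{equation}
A regular $y$ satisfies $|y(\Omega_\pi)-u(\Omega_\pi)|\le k^2\eta$ and $\|c_\pi(y)-c_\pi(u)\|\le2k^2\eta$ for every piece $\pi$.

Call $x$ \emph{near} if it is within $8\delta$ of a regular distribution. Every gate used below has $y(\Omega)\le\delta$ for all regular $y$. Such a gate vanishes unless $x$ is within $6\delta$ of a regular distribution. A product containing a vanishing gate is read as zero.

\subsection{Balancing One Piece}

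Fix a \emph{source} piece with ground set $A'$, function $\chi_0$, class $\Omega_0$ and vector $c_0$, where $u(\Omega_0)\le1/k$. Let $H$ be the space of vectors in $\bbR^{A'}$ with sum zero. An \emph{absorber} for this source consists of the following data.
\begin{itemize}
\item A set $D\subseteq A'$, whose subsets of one fixed size are called \emph{addresses}. Their number $Q$ lies in $[k^{200},k^{201}]$. At most one address is declared \emph{exceptional}.
\item At most $k$ \emph{types}. For each type $\tau$ and address $\alpha$ there is a piece with ground set inside $A'$ and class $\Omega_{\tau\alpha}\subseteq\Omega_{(D,\alpha)}$. This class is disjoint from $\Omega_0$ unless $\alpha$ is exceptional.
\item A subspace $Y\subseteq\bbR^{A'}$ with $\dim Y=\dim H$, and linear functionals $v_{\tau\alpha}$, each of which sums some set of coordinates.
\end{itemize}
Classes with different addresses are disjoint. Put
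\[
\kappa_{\tau\alpha}=\max\{1,Q\,x(\Omega_{\tau\alpha})\},\qquad
\hat c_{\tau\alpha}=\frac{Q\,c_{\tau\alpha}}{\kappa_{\tau\alpha}},\qquad
\bar M\xi=\frac1Q\sum_{\tau,\alpha}v_{\tau\alpha}(\xi)\,\hat c_{\tau\alpha}.
\]
Thus $\|\hat c_{\tau\alpha}\|\le2$, and $\bar M=\bar M(x)$ maps $Y$ to $H$. For near $x$ and each type $\tau$,
\begin{equation}\label{eq:perturb}
\frac1Q\sum_\alpha\|\hat c_{\tau\alpha}(x)-\hat c_{\tau\alpha}(u)\|
\le\sum_\alpha\Big(\|c_{\tau\alpha}(x)-c_{\tau\alpha}(u)\|+2|x(\Omega_{\tau\alpha})-u(\Omega_{\tau\alpha})|\Big)=O(\delta),
\end{equation}
because the classes are disjoint and $Qk^2\eta\le\delta$.

\begin{lemma}\label{lem:absorb}
Suppose $\bar M$ is invertible with $\|\bar M^{-1}\|\le k$ at every near $x$. Then there is an exchange that vanishes unless $x$ is near and has the form
\[
\big(\theta_{\Omega_0}+O(k^{-10})\big)\chi_0-\sum_{\tau,\alpha}\left(\frac{\theta_{\Omega_0}\,v_{\tau\alpha}(\bar M^{-1}c_0)}{\kappa_{\tau\alpha}}+O(k^{-10})\,x(\Omega_0)\right)\chi_{\tau\alpha},
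\]
where the sum omits the exceptional address.
\end{lemma}

\begin{proof}
For each type, sample $L=k^{50}$ independent uniform addresses. Index the sampled pairs $(\tau,\alpha)$ by $j$, and let $M\xi=\frac1L\sum_jv_j(\xi)\hat c_j$. Call the sample \emph{admissible} if all its addresses are distinct and none is exceptional.

Fix an admissible sample. The classes $\Omega_0$ and $\Omega_j$ are pairwise disjoint. Let $\Omega$ be their union. Obtain $M^\circ$ from $\bar M$ by deleting every term whose address is sampled or exceptional. Then $M^\circ$ depends only on the masses outside $\Omega$. Moreover $\|M^\circ-\bar M\|\le k^{-100}$, and $|\theta_\Omega-\theta_{\Omega_0}|\le k^{-100}$ by \eqref{eq:gate}. Fix bases of $Y$ and $H$, and consider
\begin{equation}\label{eq:cramer}
\frac{\theta_\Omega}{\det M^\circ}\Big(\det(M)\,\chi_0-\sum_j\frac{Q}{L\kappa_j}\,v_j\big(\adj(M)c_0\big)\,\chi_j\Big).
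\end{equation}

This is an exchange. Balance is the identity $\det(M)c_0=M\adj(M)c_0$. The coefficient of $\chi_0$ does not depend on the masses in $\Omega_0$. Moving mass within $\Omega_j$ changes only $\hat c_j$, so it adds to $M$ a matrix of the form $zv_j^{\top}$. By row operations, this does not change
\[
v_j\big(\adj(M)c_0\big)=-\det\begin{pmatrix}M&c_0\\ v_j^{\top}&0\end{pmatrix}.
\]

Take the expectation of \eqref{eq:cramer}, with inadmissible samples contributing zero. The result is an exchange, and it remains to estimate its coefficients at near $x$. The following bounds hold both unconditionally and conditional on one sampled address having a given non-exceptional value.

The sample is inadmissible with probability at most $k^{-90}$. Hoeffding's inequality, applied to each matrix entry in $\bbR^{A'}$, gives $\|M-\bar M\|\le k^{-20}$ except with probability $e^{-k^2}$. When this bound holds, $(M^\circ)^{-1}M=I+O(k^{-19})$, and hence
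\[
\frac{\det M}{\det M^\circ}=1+O(k^{-18}),\qquad \frac{\adj M}{\det M^\circ}=\bar M^{-1}+O(k^{-17}).
\]
When it fails, both ratios are still at most $k^{O(k)}$ in norm, since $\|M\|\le2k$ and $\|(M^\circ)^{-1}\|\le2k$. Such samples contribute negligibly. Finally, each of the $L$ addresses sampled for type $\tau$ equals $\alpha$ with probability $1/Q$, which cancels the factor $Q/L$ in \eqref{eq:cramer}.
\end{proof}

\subsection{Splitting \texorpdfstring{$\psi$}{psi} into Pieces}

Fix $S$ and reveal the objects of $A$ in uniformly random order. Then $\psi(S)$ is the probability of the event $\mathcal E$ that the first object is outside $S$ and one of the first $R$ objects is in $S$. Let $n_t$ be the number of members of $S$ among the first $t$ objects. Stop at the first $t$ with $\binom t{n_t}\ge k^{200}$, or at $t=k$ if there is none.

The event $\mathcal E$ is decided when we stop, because stopping before time $R$ requires $n_t\ge1$. Given $n_t=\ell$, the first $t$ membership indicators form a uniformly random string with $\ell$ ones. So $\beta_{t\ell}=\Pr[\mathcal E\text{ and we stop at }t\mid n_t=\ell]$ does not depend on $S$, and
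\begin{equation}\label{eq:split}
\psi=\sum_{t,\ell}\beta_{t\ell}\ \mathbb E_{A'}\sum_{B\subseteq A',\,|B|=\ell}\chi_{(A',B)},
\end{equation}
where $A'$ is a uniformly random $t$-subset of $A$. If $\beta_{t\ell}>0$, then $0<\ell<t$ and $\binom t\ell\le k^{201}$. Unless $t=k$, we also have $\binom t\ell\ge k^{200}$. In particular, every piece in \eqref{eq:split} can serve as a source.

For $t>m$, the bound $\binom t\ell\le k^{201}$ forces $\min\{\ell,t-\ell\}=O(1)$. The event $\mathcal E$ requires the rarer symbol to occur among the first $R$ positions, so $\beta_{t\ell}=O(R/t)$. We can stop on the more common symbol only if $t=k$, or if $t$ is the first index with $\binom t{\ell'}\ge k^{200}$, where $\ell'=\min\{\ell,t-\ell\}$. This covers $O(1)$ pairs $(t,\ell)$. For all other pairs, position $t$ must also hold the rarer symbol, so $\beta_{t\ell}=O(R/t^2)$. Therefore
\begin{equation}\label{eq:weights}
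\sum_{t>m,\,\ell}\beta_{t\ell}\,(1+t\delta)=O(R/m+\delta R\log k)=O(\varepsilon^2).
\end{equation}

We define $\Gamma$ by replacing each piece $(A',B)$ in \eqref{eq:split} with an exchange from Lemma~\ref{lem:absorb}. The absorbers are as follows. Throughout, $x$ is near.

\paragraph{Case 1: $t\le m$.} Take $D=A'$, addresses of size $\ell$, and $B$ as the exceptional address. There is one type, with pieces $(A',\alpha)$, space $Y=H$ and functionals $v_\alpha(\xi)=\xi(\alpha)$. Here $\hat c_\alpha(u)=\one_\alpha/\ell-\one_{A'\setminus\alpha}/(t-\ell)$. For $\xi\in H$,
\[
\mathbb E_\alpha\big[\xi(\alpha)\one_\alpha\big]=\frac{\ell(t-\ell)}{t(t-1)}\,\xi ,
\]
so $\bar M(u)=I/(t-1)$. By \eqref{eq:perturb}, $\|\bar M^{-1}\|=O(m)$, and the lemma applies.

The matrix $\bar M$ is the same for all $B$, and $\theta_{\Omega_0}=\theta+O(k^{-100})$. Also $\sum_Bc_B(u)=0$, so \eqref{eq:perturb} gives $\|\sum_{B\ne\alpha}c_B(x)\|=O(\delta)$ for every $\alpha$. After summing the exchanges over $B$, the coefficient of each $\chi_{(A',\alpha)}$ is therefore
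\begin{equation}\label{eq:small}
\theta+O(m\delta).
\end{equation}

\paragraph{Case 2: $t>m$ and $\ell=O(1)$.} Let $h=O(\log k)$ be the least integer with $\binom{2h}h\ge k^{200}$. Fix $a\in B$. Choose a uniformly random $2h$-subset $D$ of $A'\setminus B$, and average the resulting exchange over $D$. The addresses are the $h$-subsets of $D$, none is exceptional, and $Y=\bbR^{A'-a}$. The types are listed below.
\begin{center}
\begin{tabular}{lll}
\hline
type & piece & functional\\ \hline
core & $(D+a,\ \alpha)$ & $\xi(\alpha)$\\
$b\in A'\setminus(B\cup D)$ & $(D+a+b,\ \alpha+b)$ & $\xi(b)$\\
$b\in B-a$ & $(D+b,\ \alpha)$ & $\xi(b)$\\ \hline
\end{tabular}
\end{center}
Every ranking in one of these classes puts $\alpha$ above some object of $B$. So the classes are disjoint from $\Omega_0$.

We solve $\bar M\xi=z$ for $z\in H$. For $b\notin D+a$, only type $b$ affects coordinate $b$, and the equation for that coordinate is $\mu_b\,\xi(b)=z(b)$ for a scalar $\mu_b$. At $x=u$ we have $\mu_b\ge1/(4h+4)$ if $b\notin B$, and $\mu_b=-1/(2h+1)$ if $b\in B$. By \eqref{eq:perturb}, these values move by only $O(\delta)$. Hence $|\xi(b)|=O(h)|z(b)|$.

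What remains is a vector on $D+a$ with sum zero and norm $O(h)\|z\|$, which the core type must produce. For this type, $\hat c_\alpha(u)=\one_\alpha/h-\one_{D+a}/(2h+1)$. So $\bar M(u)$ multiplies vectors on $D$ with sum zero by $1/(4h-2)$, and it sends $\one_D$ to $\frac h{2h+1}\big(\frac{\one_D}{2h}-e_a\big)$. The inverse of this block has norm $O(h)$, and by \eqref{eq:perturb} this remains true at $x$.

Thus $\|\bar M^{-1}\|=O(h^2)$, and the lemma applies. Apart from the $O(k^{-10})$ remainders, the coefficients of the absorbing pieces are
\begin{equation}\label{eq:large}
O(h^2)\,x(\Omega_0)\ \text{ for the core type},\qquad O(h)\,|c_0(b)|\ \text{ for type }b .
\end{equation}
For a type $b\notin B$ they are nonnegative, because $c_0(b)\le0<\mu_b$.

\paragraph{Case 3: $t>m$ and $t-\ell=O(1)$.} Reversing all rankings and complementing all sets preserves exchanges, regularity, mixed second differences and the size of first differences. It turns the piece $(A',B)$ into $(A',A'\setminus B)$. We use the mirror image of Case 2, which obeys the same estimates.

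\subsection{The Error Term}

If $x$ is not near, then $\Gamma_x=0$ and $\theta(x)=0$. For near $x$, the function $G_x=\Gamma_x-\theta(x)\psi$ has four contributions.

\paragraph{Remainders.} There are at most $k^2$ pairs $(t,\ell)$ and at most $k$ types. At a given set $S$, at most one address per type is active, and for each $A'$ at most one source is active. Since $\sum_Bx(\Omega_{(A',B)})=1$, the remainders in Lemma~\ref{lem:absorb} add up to $O(k^{-7})$.

\paragraph{Small ground sets.} By \eqref{eq:small}, for each $t\le m$ and each $A'$, the error summed over $\ell$ is a function of $S\cap A'$ bounded by $O(m\delta)$. It affects a difference only if the objects involved lie in $A'$. The contribution to $\partial_o$ is thus $O(m^3\delta/k)=o(\varepsilon/k)$. The contribution to $\partial_{oo'}$ is $O(m^4\delta/k^2)=o(\varepsilon/k^2)$.

\paragraph{Gates of the sources with $t>m$.} For $t<k$, \eqref{eq:gate} gives $\theta_{\Omega_0}-\theta=O(k^{-100})$, which is negligible. For $t=k$, each piece is the indicator of a single set $B$, and its weight is $O(R/k)$. If $2\le|B|\le k-2$, the error at $B$ is $O(R/(k^3\delta))=o(\varepsilon/k^2)$. If $|B|\in\{1,k-1\}$, the error is $O(R/(k^2\delta))=o(\varepsilon/k)$, and it enters $\partial_{oo'}G_x(S)$ only when $\lambda_{|S|}=1/k$.

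\paragraph{Absorbing pieces with $t>m$.} It suffices to treat Case 2. A type contributes to $\partial_{oo'}$ only if its ground set contains both $o$ and $o'$. If neither object is in $D$, then $\{o,o'\}=\{a,b\}$ for a type $b\notin B$. Its coefficients are nonnegative and $\partial_{ab}\chi_{(D+a+b,\,\alpha+b)}\le0$, so this contribution is nonpositive.

Otherwise one of the two objects, say $o'$, is in $D$. By \eqref{eq:large}, the absorber of one source contributes at most
\[
O(h^2)\,\one[o'\in D]\,\Big(x(\Omega_0)\,\one[o\in D\cup B]+|c_0(o)|\Big).
\]
Both objects lie in $A'$ with probability at most $(t/k)^2$. Given $A'$ and $B$, we have $\Pr[o'\in D]=O(h/t)$ and $\Pr[o,o'\in D]=O(h^2/t^2)$. Moreover, since $x$ is near,
\[
\sum_B\Big(x(\Omega_0)\one[o\in B]+|c_0(o)|\Big)\le2\,x\big(o\text{ is among the best $\ell+1$ objects of }A'\big)=O(1/t+\delta).
\]
The pair $(t,\ell)$ thus contributes at most $\beta_{t\ell}\,O(h^4)(1+t\delta)/k^2$. By \eqref{eq:weights}, the total is $O(h^4\varepsilon^2/k^2)=o(\varepsilon/k^2)$. The same calculation with a single object bounds the absolute contribution to $\partial_o$ by $O(h^3\varepsilon^2/k)=o(\varepsilon/k)$. This proves part (a).

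For part (b), we may discard the remainders, which total $O(k^{-7})$ at both $x$ and $x'$. Consider one of the remaining coefficients in Lemma~\ref{lem:absorb}. Either its gate vanishes at both points, or both points are near. In the second case, each of $\theta_{\Omega_0}$, $c_0$, $1/\kappa_{\tau\alpha}$ and $\bar M^{-1}$ is bounded by $k$ and changes by at most $k^{O(1)}\|x-x'\|$. These coefficients enter $\Gamma_x(S)$ with total weight $k^{O(1)}$. Hence
\[
|\Gamma_x(S)-\Gamma_{x'}(S)|\le O(k^{-7})+k^{O(1)}/n .
\]
The exponent is an absolute constant, so the right side is $o(\varepsilon/k^2)$ when $c$ is small enough. \qed

\end{document}
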